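\documentclass[a4paper,11pt]{article}

\usepackage[scale=0.74]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sG}{\mathscr{G}}
\newcommand{\T}{\mathbb{T}_d}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Second Phase Transition\\ of the Contact Process on a Random Regular Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
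\noindent
The contact process on the regular tree has two critical values. Fernley showed that the second one is visible on the random regular graph, in the times at which the source of the infection is reinfected.

\noindent
We give a short proof, built on a martingale bound for the variance and a single exposure of the random matching. The proof also identifies the rate of reinfection, and it applies to the $k$th reinfection however slowly $k$ diverges.
\end{abstract}

\section{Introduction}

Give each of $N$ vertices $d\geq 3$ half-edges, with $dN$ even, and pair the half-edges uniformly at random. The resulting multigraph $\sG$ on $[N]=\{1,\dots,N\}$ is the $d$-regular \emph{configuration model}. We keep its loops and multiple edges. Seen from a given vertex, it converges locally to the $d$-regular tree $\T$, whose root we call $o$.

In the contact process, an infected vertex recovers at rate $1$ and passes the infection along each of its edges at rate $\lambda$. Write $\xi_t$ for the infected set on $\sG$ started from $\{1\}$, and $\zeta_t$ for the infected set on $\T$ started from $\{o\}$. Let $p_\lambda$ be the probability that $\zeta$ never dies out. The two critical values
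\[
\lambda_1=\inf\{\lambda: p_\lambda>0\},
\qquad
\lambda_2=\inf\{\lambda:\p(o\in\zeta_t\text{ for arbitrarily large }t)>0\}
\]
satisfy $0<\lambda_1<\lambda_2<\infty$ \cite{Pem92,Lig96,Sta96}. The first of them governs the lifetime of the infection on the finite graph.

\begin{theorem}[\cite{MV16,LS17}]\label{thm_lifetime}
Start the contact process on $\sG$ from $[N]$. If $\lambda<\lambda_1$, then with high probability it dies out in time $O(\log N)$. If $\lambda>\lambda_1$, there is $a>0$ such that with high probability it is alive at time $e^{aN}$.
\end{theorem}

The second governs the state of the root of the tree. The following is Zhang's theorem, with part (b) being his complete convergence theorem evaluated at one vertex. Salzano and Schonmann \cite{SS98} gave a short proof of complete convergence.

\begin{theorem}[\cite{Zha96}]\label{thm_zhang}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
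\item If $\lambda\leq\lambda_2$, then almost surely $o\notin\zeta_t$ for all large $t$.
\item If $\lambda>\lambda_2$, then $\p(o\in\zeta_t)\to p_\lambda^2$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

For $\lambda<\lambda_2$, part (a) is just the definition of $\lambda_2$.

Lalley and Su \cite{LS17} found, up to a factor $1+o(1)$, the time that the infection needs to pass between two distinct vertices of $\sG$. Fernley \cite{Fer26} then considered its returns to the source, and found that they change character at $\lambda_2$. Above $\lambda_2$ they occur at a linear rate from the start. Below $\lambda_2$ they stop, and resume only after a logarithmic time. Our purpose is to give a simpler proof of this result.

\section{Main results}\label{sec_main}

Let $I_k$ be the $k$th time at which vertex $1$ passes from healthy to infected, with $I_k=\infty$ if there is no such time. Let $c_\lambda=\lim_{t\to\infty} t^{-1}\log\e|\zeta_t|$, which is positive for $\lambda>\lambda_1$ (see Proposition~\ref{prop_mean}), and put
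\[
t_*=
\begin{cases}
0, & \lambda>\lambda_2,\\[2pt]
\dfrac{1}{c_\lambda}\log N, & \lambda_1<\lambda\leq\lambda_2.
\end{cases}
\]

\begin{theorem}\label{thm_main}
Let $d\geq3$ and $\lambda>\lambda_1$. Let $k=k(N)\to\infty$ with $k=o(\log N)$, and let $T=T(N)\to\infty$. Then for every $\delta>0$,
\begin{equation}\label{eq_main}
\p\left(\xi_T\neq\emptyset,\ \Big|I_k-t_*-\frac{k}{p_\lambda}\Big|>\delta k\right)\to0.
\end{equation}
Hence, conditionally on survival to time $T$,
\[
I_k=t_*+(1+o_{\p}(1))\frac{k}{p_\lambda},
\]
provided that this survival has probability bounded away from zero. The proviso holds for every $T\leq e^{aN/3}$, with $a$ as in Theorem~\ref{thm_lifetime}.
\end{theorem}

Taking $k=\lfloor\log^\epsilon N\rfloor$ with $\epsilon\in(0,1)$ gives \cite[Theorem 2.1]{Fer26}. That theorem says that, given survival for $\omega(1)$ time, $I_k=\Theta_{\p}(k)$ for $\lambda>\lambda_2$ and $I_k=c_\lambda^{-1}\log N+\Theta_{\p}(k)$ for $\lambda_1<\lambda<\lambda_2$. Theorem~\ref{thm_main} adds the constant $1/p_\lambda$, the case $\lambda=\lambda_2$, and the slowly diverging $k$ that were left open there.

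The proof rests on two estimates. The first is on the tree.

\begin{proposition}\label{prop_var}
For $\lambda>\lambda_1$ there is a constant $C$ such that, for all $t\geq0$ and all finite $A\subset\T$, the process $\zeta^A$ started from $A$ satisfies
\[
\Var|\zeta^A_t|\leq C|A|e^{2c_\lambda t}.
\]
\end{proposition}

The second moment bound in \cite[Proposition 3.3]{Fer26} has an extra power of $t$. Without that factor, Chebyshev's inequality is all the concentration we need. The second estimate is on the graph.

\begin{proposition}\label{prop_return}
Let $\lambda>\lambda_1$, and let $t=t(N)$ satisfy $e^{c_\lambda t}/\sqrt N\to\infty$ and $e^{c_\lambda t}\leq N^{2/3}$. Then
\[
\liminf_{N\to\infty}\p(1\in\xi_{2t+1})\geq p_\lambda^2.
\]
\end{proposition}

As in \cite{LS17,Fer26}, we prove this by growing a forward and a reversed infection beyond size $\sqrt N$ and joining them. Those papers reveal the graph while the infections run. We run both infections on the tree first, and then reveal in one step the part of the graph that they have used. This removes the need for severed processes, for embedded Galton--Watson processes, and for any bound on the overlap of the two infections. A comparison of means then turns Proposition~\ref{prop_return} into a law of large numbers. There is no union bound over $k$ reversed infections, so neither higher moments nor tail rates are needed.

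Several ingredients are borrowed. The count of free branches and the bounds on the mean go back to \cite{Pem92,MS92,MSZ94}, and we prove them as in \cite[Proposition 3.1]{Fer26}. The coupling on the universal cover is that of Mourrat and Valesin \cite{MV16}. Reaching unexplored territory through a sparsely visited branch is an idea of Lalley and Su \cite{LS17}. Averaging over reversed infections started at different times appears in \cite[Lemma 4.3]{Fer26}.

Numbering and comparisons refer to the arXiv version of \cite{Fer26}. In that version the reinfection path is closed at time $c_\lambda^{-1}(\log N+\sqrt{k\log N})+O(k)$, which is later than the stated window, and linear speed for $\lambda>\lambda_2$ is inferred directly from local survival. We obtain the window from Proposition~\ref{prop_return} and the linear speed from Theorem~\ref{thm_zhang}(b). Apart from basic facts about the graphical construction, Theorem~\ref{thm_zhang} is the only result on the contact process that is quoted in the proof of \eqref{eq_main}. The weak survival case uses only its part (a).

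\begin{remark}[The conditioning]\label{rem_conditioning}
The last sentence of Theorem~\ref{thm_main} is not needed for \eqref{eq_main}. For $T\leq c_\lambda^{-1}\log N$ it follows from Proposition~\ref{prop_return}. For general $T\leq e^{aN/3}$, start from $[N]$ and let $\mu$ be the expected number of infected vertices at time $T$, given $\sG$. A set of $j$ infected vertices dies out in unit time with probability at least $e^{-\beta j}$, where $e^{-\beta}=(1-e^{-1})e^{-\lambda d}$. By Jensen's inequality and monotonicity, each period of length $T+1$ therefore ends in extinction with probability at least $e^{-\beta\mu}$. The mean extinction time given $\sG$ is thus at most $(T+1)e^{\beta\mu}$, and Theorem~\ref{thm_lifetime} forces $\beta\mu\geq aN/3$ with high probability. By duality and symmetry, $\p(\xi_T\neq\emptyset)=\e\mu/N\geq a/(3\beta)-o(1)$.
\end{remark}

\subsection{Notation}

From now on $\lambda>\lambda_1$. The probability $\p$ averages over both the graph and the process.

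\begin{description}[labelsep=1.5em,itemsep=-0.2em]
\item[$c,\ p$] Abbreviations of $c_\lambda$ and $p_\lambda$.
\item[$C$] A constant depending only on $d$ and $\lambda$, which may change from line to line.
\item[$m(t)$] The mean $\e|\zeta_t|$.
\item[$H_t$] The history $\bigcup_{u\leq t}\zeta_u$, a finite subtree containing $o$.
\item[$X_N=o_{\p}(x_N)$] The ratio $X_N/x_N$ tends to $0$ in probability.
\end{description}

We use the graphical construction \cite[Part I]{Lig99}, with recovery marks at rate $1$ on each vertex and arrows at rate $\lambda$ on each directed edge. An \emph{infection path} moves forward in time, may follow arrows, and avoids recovery marks. The construction is \emph{additive}, meaning that $\zeta_t^{A\cup B}=\zeta_t^A\cup\zeta_t^B$. Reversing time and all arrows preserves its law, which is \emph{duality}.

\section{Concentration on the regular tree}

A \emph{branch} at $v$ is a component of $\T\setminus\{v\}$. A \emph{free branch} of a set $A$ is a branch at a vertex of $A$ that contains no vertex of $A$. Free branches are components of $\T\setminus A$, so they are pairwise disjoint.

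\begin{lemma}\label{lem_branches}
A finite set $A\subset\T$ has at least $(d-2)|A|$ free branches.
\end{lemma}

\begin{proof}
Add the vertices of $A$ in order of distance from one of them. Each new vertex destroys at most one free branch and creates at least $d-1$.
\end{proof}

\begin{proposition}\label{prop_mean}
The limit $c$ exists and is positive. For all $t\geq0$ and all finite $A$,
\[
e^{ct}\leq m(t)\leq3e^{ct},
\qquad
\tfrac13|A|m(t)\leq\e|\zeta_t^A|\leq|A|m(t),
\qquad
\e|H_t|\leq Ce^{ct}.
\]
Moreover $|\zeta_t|\to\infty$ almost surely on survival.
\end{proposition}

\begin{proof}
Additivity gives $\e|\zeta_t^A|\leq|A|m(t)$. Suppose that $j$ free branches of $A$ are at $v$. By symmetry, $\zeta_t^{\{v\}}$ has on average at least $jm(t)/d$ vertices in the union of $\{v\}$ and these branches. These unions are disjoint for different $v$, so Lemma~\ref{lem_branches} and $(d-2)/d\geq1/3$ give $\e|\zeta_t^A|\geq\frac13|A|m(t)$.

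The Markov property now gives $\frac13m(s)m(t)\leq m(s+t)\leq m(s)m(t)$. By Fekete's lemma, $c$ exists and $m(t)/3\leq e^{ct}\leq m(t)$.

The chance of dying out from a set of bounded size is bounded below, so $|\zeta_t|\to\infty$ on survival by L\'evy's zero--one law. Hence $m(t)\to\infty$, and so $c>0$. Finally, $H_t$ gains vertices at rate at most $\lambda d|\zeta_t|$, so $\e|H_t|\leq1+\lambda d\int_0^tm(u)\dd u\leq Ce^{ct}$.
\end{proof}

The variance bound is the martingale method of bounded differences in continuous time.

\begin{proof}[Proof of Proposition~\ref{prop_var}]
Put $f_s(B)=\e|\zeta_s^B|$. The process $M_u=f_{t-u}(\zeta_u^A)$, $0\leq u\leq t$, is the martingale of conditional expectations of $|\zeta_t^A|$. It is square integrable because $|\zeta^A|$ is dominated by a Yule process. It is continuously differentiable between the jumps of $\zeta^A$, so its quadratic variation is the sum of its squared jumps.

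The process $\zeta^A$ adds or removes one vertex at a time, at total rate at most $(1+\lambda d)|\zeta_u^A|$. By additivity,
\[
0\leq f_s(B\cup\{x\})-f_s(B)\leq m(s),
\]
so a jump of $M$ at time $u$ has size at most $m(t-u)$. Therefore
\[
\Var|\zeta_t^A|
\leq(1+\lambda d)\int_0^t\e|\zeta_u^A|\,m(t-u)^2\dd u
\leq C|A|\int_0^te^{cu}e^{2c(t-u)}\dd u
\leq C|A|e^{2ct}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor_growth}
For every $\delta>0$ there is $K$ such that, for all large $t$,
\[
\p\big(|\zeta_t|\geq e^{ct}/K,\ |H_t|\leq Ke^{ct}\big)\geq p-\delta.
\]
\end{corollary}

\begin{proof}
Since $\e|\zeta_t^A|\geq|A|e^{ct}/3$, Chebyshev's inequality gives $\p(|\zeta_t^A|<e^{ct}/6)\leq C/|A|$ for nonempty $A$. Choose $j$ with $C/j\leq\delta/3$, and then $R$ with $\p(|\zeta_R|\geq j)\geq p-\delta/3$. By the Markov property at time $R$,
\[
\p\big(|\zeta_t|\geq e^{c(t-R)}/6\big)\geq p-2\delta/3\qquad\text{for all }t\geq R.
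\]
Take $K\geq6e^{cR}$ so large that Markov's inequality gives $\p(|H_t|>Ke^{ct})\leq\delta/3$.
\end{proof}

\section{Reinfection on the configuration model}

\subsection{Exploring the configuration from the tree}

We first describe $\T$ as the universal cover of the component of $1$ in $\sG$.

\begin{definition}[Labels]
Each vertex $x\in\T$ gets a label $\ell(x)\in[N]$, and the $d$ edge ends at $x$ \emph{carry} the $d$ half-edges of $\ell(x)$, one each. Set $\ell(o)=1$, and assign the half-edges of $1$ to the ends at $o$ in a fixed order. Now let $y$ be a child of $x$, and let the end of $xy$ at $x$ carry $h$. Then the end at $y$ carries the partner of $h$, and $\ell(y)$ is the owner of that partner. The other half-edges of $\ell(y)$ are assigned to the other ends at $y$ in a fixed order.
\end{definition}

To \emph{expose} a finite subtree $U\ni o$ is to go through its edges in breadth-first order, looking up the partner of each half-edge that we meet. This determines $\ell$ on $U$. The exposed half-edges are exactly those carried by the edges of $U$. Given the outcome, the other half-edges are uniformly matched.

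\begin{lemma}\label{lem_injective}
For a fixed finite subtree $U\ni o$, the probability that $\ell$ is not injective on $U$ is at most $|U|^2/N$. For a random such $U$, independent of $\sG$, it is at most $\e|U|/\sqrt N$.
\end{lemma}

\begin{proof}
We may assume $|U|\leq\sqrt N$. Expose $U$, and suppose that the first $j$ labels are distinct. The next partner is uniform among $dN-2j+1\geq dN/2$ half-edges, of which at most $dj$ belong to these labels. Summing $2j/N$ over $j<|U|$ gives the first claim. The second follows since $\min(1,x^2)\leq x$ for $x\geq0$.
\end{proof}

\begin{definition}[Coupling]\label{def_coupling}
Build $\zeta$ from a graphical construction on $\T$ that is independent of $\sG$. Let $\tilde\zeta$ start from $\{o\}$ and obey the same marks and arrows, with one exception. An arrow from $x\in\tilde\zeta$ to $y$ is \emph{blocked}, and ignored by $\tilde\zeta$, if $\tilde\zeta$ currently contains some $z\neq y$ with $\ell(z)=\ell(y)$.
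\end{definition}

Then $\tilde\zeta_t\subset\zeta_t$, and $\ell$ is injective on $\tilde\zeta_t$. Each vertex of $\ell(\tilde\zeta_t)$ thus has exactly one representative, whose $d$ edges correspond to its $d$ half-edges. So it recovers at rate $1$ and infects along each edge at rate $\lambda$. In other words, given $\sG$,
\[
\xi_t=\ell(\tilde\zeta_t)
\]
is the contact process on $\sG$ from $\{1\}$. Up to time $t$, the process $\tilde\zeta$ depends on $\sG$ only through the labels of $H_t$. It agrees with $\zeta$ up to that time if these labels are distinct.

Beyond size $\sqrt N$ the labels need not be distinct, but little is lost.

\begin{lemma}\label{lem_clashes}
Let $t=t(N)$ satisfy $e^{ct}\leq N^{2/3}$. Let $\zeta'$ be a copy of $\zeta$, independent of $\zeta$ and $\sG$, with history $H'_t$. Call a vertex of $U=H_t\cup H_t'$ \emph{repeated} if another vertex of $U$ has the same label. Then the number of repeated vertices and $|\zeta_t\setminus\tilde\zeta_t|$ are both $o_{\p}(e^{ct})$.
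\end{lemma}

\begin{proof}
Put $\rho=\lceil\log^2N\rceil$, and let $\mathcal E_u$ be the event that $H_u$ has no vertex at distance $\rho$ from $o$. If $\mathcal E_t$ fails, then the $\rho$ edges of some path from $o$ have outward arrows at increasing times in $[0,t]$. This has probability at most $(\lambda dt)^\rho/\rho!\to0$, and the same holds for $H'_t$.

For distinct $y,z$ within distance $\rho$ of $o$, Lemma~\ref{lem_injective} applied to the subtree spanned by $o,y,z$ gives
\[
\p\big(\ell(y)=\ell(z)\big)\leq\theta:=(2\rho+1)^2/N.
\]
Note that $\theta e^{ct}\to0$. Given a set $U$ within distance $\rho$ of $o$, the mean number of repeated vertices is at most $\theta|U|^2$. Since $\e|U|\leq Ce^{ct}$, the first claim follows from Markov's inequality.

An infection path from $(o,0)$ to a vertex of $\zeta_t\setminus\tilde\zeta_t$ must leave $\tilde\zeta$, and can do so only along a blocked arrow. An arrow from $x$ to $y$ is blocked at time $u$ only if $x,z\in\zeta_{u-}$ for some $z\neq y$ with $\ell(z)=\ell(y)$. There are at most $d|\zeta_{u-}|^2$ candidate triples $(x,y,z)$. As $\zeta$ is independent of $\sG$, on $\mathcal E_{u-}$ each has $\ell(z)=\ell(y)$ with probability at most $\theta$. Whatever the graph and the past, the infection paths from $(y,u)$ reach on average $m(t-u)$ vertices at time $t$. Summing over arrows, and using $\e|\zeta_u|^2\leq Ce^{2cu}$ from Propositions~\ref{prop_var} and~\ref{prop_mean}, we obtain
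\[
\e\big(|\zeta_t\setminus\tilde\zeta_t|\,\ind_{\mathcal E_t}\big)
\leq\lambda d\,\theta\int_0^t\e\big(|\zeta_u|^2\big)\,m(t-u)\dd u
\leq C\theta e^{2ct}=o(e^{ct}).\qedhere
\]
\end{proof}

\subsection{Lower bound}

The next proposition shows that, for $\lambda\leq\lambda_2$, vertex $1$ has a long healthy period that lasts almost until $t_*$.

\begin{proposition}\label{prop_early}
Let $t=t(N)\to\infty$ with $e^{ct}=o(\sqrt N)$. With high probability:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item for all $u\leq t$, we have $1\in\xi_u$ if and only if $o\in\zeta_u$;
\item if $\lambda\leq\lambda_2$, then $1\notin\xi_u$ for all $u\in[t,2t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\e|H_t|=o(\sqrt N)$, the labels of $H_t$ are distinct with high probability by Lemma~\ref{lem_injective}. This gives (a).

For (b), let $\hat\zeta$ be an independent contact process on $\T$ from $\{o\}$, with the recovery marks at $o$ removed. Definition~\ref{def_coupling} turns it into a contact process $\hat\xi\subset\ell(\hat\zeta)$ on $\sG$ in which $1$ never recovers. Every vertex of $\hat\zeta_u\setminus\{o\}$ is reached by an ordinary infection path from an arrow out of $o$, so
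\[
\e|\hat\zeta_u|\leq1+\lambda d\int_0^um(v)\dd v\leq Ce^{cu}.
\]
As in Proposition~\ref{prop_mean}, its history then satisfies $\e|\hat H_t|\leq Ce^{ct}$. Hence $\ell$ is injective on $H_t\cup\hat H_t$ with high probability.

On $\sG$, the set of $v$ with an infection path from $(v,t)$ to $\{1\}\times[t,2t]$ is distributed as $\hat\xi_t$, by duality. The same holds on $\T$ with $o$ and $\hat\zeta_t$. Therefore
\begin{align*}
\p(1\in\xi_u\text{ for some }u\in[t,2t])
&=\p(\xi_t\cap\hat\xi_t\neq\emptyset)\\
&\leq\p(\zeta_t\cap\hat\zeta_t\neq\emptyset)+o(1)\\
&=\p(o\in\zeta_u\text{ for some }u\in[t,2t])+o(1),
\end{align*}
which tends to $0$ by Theorem~\ref{thm_zhang}(a).
\end{proof}

\subsection{Upper bound}

We now join a forward infection to a reversed one. The two may overlap on the tree in any way.

\begin{proof}[Proof of Proposition~\ref{prop_return}]
Take $\zeta$, $\zeta'$ and $U$ as in Lemma~\ref{lem_clashes}, and let $\xi=\ell(\tilde\zeta)$ and $\xi'=\ell(\tilde\zeta')$. Given $\sG$, these are independent contact processes from $\{1\}$. Split $[0,2t+1]$ at $t$ and $t+1$, and reverse the last piece. This shows that $\p(1\in\xi_{2t+1})$ is the probability that, in a further independent graphical construction on $\sG$, an infection path of duration $1$ leads from $\xi_t$ to $\xi'_t$.

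Put $n=e^{ct}$, fix $\delta\in(0,p)$, and take $K$ from Corollary~\ref{cor_growth}. By that corollary and Lemma~\ref{lem_clashes}, with probability at least $(p-\delta)^2-o(1)$ we have
\begin{equation}\label{eq_good}
|\tilde\zeta_t|,\,|\tilde\zeta'_t|\geq\frac{n}{2K},
\qquad
|U|\leq2Kn,
\qquad
\#\{\text{repeated vertices}\}\leq\frac{n}{8dK}.
\end{equation}
Condition on both graphical constructions on $\T$, and expose $U$. This determines $\tilde\zeta_t$, $\tilde\zeta_t'$ and whether \eqref{eq_good} holds, and it leaves the unexposed half-edges uniformly matched. As $\delta$ is arbitrary, it suffices to show that on \eqref{eq_good} the required path exists with conditional probability tending to $1$ uniformly.

\emph{Many unexposed half-edges lie near each infection.} Fix an integer $r$ with $2^r\geq16K^2$. By Lemma~\ref{lem_branches}, $\tilde\zeta_t$ has at least $n/(2K)$ disjoint free branches. A branch at $v$ has at least $2^r$ vertices at distance $r+1$ from $v$. So at most $|U|/2^r\leq n/(8K)$ of the free branches have all these vertices in $U$.

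In each of the others, walk from $v$ towards such a vertex outside $U$, and let $xy$ be the first edge on which the walk leaves $U$. Then $x$ is within distance $r$ of $\tilde\zeta_t$, and different branches give different vertices $y$. Discard the edges for which $x$ is repeated, of which there are at most $n/(8K)$. At least $n/(4K)$ edges remain.

For a remaining edge, $x$ is the only vertex of $U$ with its label, and $xy$ is not an edge of $U$. The half-edges carried by these edges at their ends $x$ are therefore distinct and unexposed. Their owners are within distance $r$ of $\xi_t$ in $\sG$. The same argument applies to $\xi'_t$. We can thus choose disjoint sets $F$ and $F'$, each of $b=\lfloor n/(8K)\rfloor$ unexposed half-edges, with owners within distance $r$ of $\xi_t$ and of $\xi_t'$ respectively.

\emph{Many of them are paired.} Let $Z$ be the number of pairs with one half-edge in $F$ and the other in $F'$. The number $Q$ of unexposed half-edges lies between $dN-4Kn$ and $dN$. Conditionally,
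\[
\e Z=\frac{b^2}{Q-1}\to\infty,
\qquad
\e\big(Z(Z-1)\big)=\frac{b^2(b-1)^2}{(Q-1)(Q-3)}=(1+o(1))(\e Z)^2.
\]
By Chebyshev's inequality, $Z\to\infty$ in probability.

\emph{One of the pairs transmits.} Since degrees are bounded, we can choose at least $\gamma Z$ of these $Z$ edges so that their $r$-neighbourhoods are disjoint, where $\gamma=\gamma(d,r)>0$. Each neighbourhood contains a path with at most $2r+1$ edges from $\xi_t$ to $\xi'_t$. In the further graphical construction these paths independently carry the infection from one end to the other in unit time, each with probability at least some $\gamma'=\gamma'(\lambda,r)>0$. Given $\sG$, they all fail with probability at most $(1-\gamma')^{\gamma Z}$, and this tends to $0$ in probability.
\end{proof}

\subsection{Counting the reinfections}

Let $L(t)=\int_0^t\ind\{1\in\xi_u\}\dd u$ be the time that vertex $1$ spends infected up to time $t$. To be infected at a late time, it needs both the forward and the reversed infection to survive for a while. This has probability at most about $p^2$, which matches our lower bounds. So the necessary condition is also essentially sufficient.

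\begin{lemma}\label{lem_lln}
Let $s=s(N)\to\infty$ with $s=o(\log N)$, and let $T=T(N)\to\infty$. For every $\delta>0$,
\[
\p\big(\xi_T\neq\emptyset,\ |L(t_*+s)-ps|>\delta s\big)\to0.
\]
\end{lemma}

\begin{proof}
First, $L(t_*)=o_{\p}(s)$. This is trivial for $\lambda>\lambda_2$. For $\lambda\leq\lambda_2$, Proposition~\ref{prop_early} with $2t=t_*-\sqrt s$ gives, with high probability,
\[
L(t_*)\leq\int_0^\infty\ind\{o\in\zeta_u\}\dd u+\sqrt s,
\]
and the integral is almost surely finite by Theorem~\ref{thm_zhang}(a). It remains to study
\[
X=\frac{L(t_*+s)-L(t_*)}{s}=\int_0^1\ind\{1\in\xi_{t_*+vs}\}\dd v.
\]

For each fixed $v\in(0,1]$ we have $\liminf\p(1\in\xi_{t_*+vs})\geq p^2$. For $\lambda\leq\lambda_2$ this is Proposition~\ref{prop_return}. For $\lambda>\lambda_2$ it follows from Proposition~\ref{prop_early}(a) and Theorem~\ref{thm_zhang}(b). By Fatou's lemma,
\begin{equation}\label{eq_mean}
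\liminf_{N\to\infty}\e X\geq p^2.
\end{equation}

Now build $\xi$ from a graphical construction on $\sG$ itself. Fix $R>0$, and put $p_R=\p(\zeta_R\neq\emptyset)$ and $S=\ind\{\xi_R\neq\emptyset\}$. For $u\geq R$, let $D_u$ be the indicator that some infection path leads from $[N]\times\{u-R\}$ to $(1,u)$. Then $\ind\{1\in\xi_u\}\leq SD_u$, and so
\[
X\leq S\bar D+\frac Rs,
\qquad\text{where }\bar D=\frac1s\int_{t_*+R}^{t_*+R+s}D_u\dd u.
\]
Given $\sG$, duality shows that $S$ and every $D_u$ have the same mean, and by the coupling this mean is at most $p_R$. Also $D_u$ and $D_{u'}$ are conditionally independent when $|u-u'|>R$, so $\Var(\bar D\mid\sG)\leq2R/s$. It follows that
\[
\e(X-p_RS)^+\leq\sqrt{2R/s}+R/s\to0.
\]
Using $|x|=2x^+-x$, the bound $\e S\leq p_R$ and \eqref{eq_mean}, we get
\[
\limsup_{N\to\infty}\e|X-p_RS|\leq p_R^2-p^2.
\]
Once $T\geq R$, we have $S=1$ on $\{\xi_T\neq\emptyset\}$. Hence
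\[
\limsup_{N\to\infty}\e\big(|X-p|\,\ind\{\xi_T\neq\emptyset\}\big)\leq(p_R^2-p^2)+(p_R-p).
\]
The right side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By the strong Markov property, the successive infectious periods of vertex $1$ have independent exponential lengths of mean $1$. After extinction we continue this sequence with independent copies. The sum $\Gamma_k$ of the first $k$ lengths is then $(1+o_{\p}(1))k$. Since $I_k$ is the start of period $k+1$,
\[
I_k<t\quad\Longleftrightarrow\quad L(t)>\Gamma_k.
\]
Fix $\delta\in(0,1)$, and apply Lemma~\ref{lem_lln} with $s_\pm=(1/p\pm\delta)k$. On $\{\xi_T\neq\emptyset\}$, outside an event of probability $o(1)$,
\[
L(t_*+s_-)<\Gamma_k<L(t_*+s_+).
\]
Thus $t_*+s_-\leq I_k<t_*+s_+$, which proves \eqref{eq_main}. The conditional statement follows on dividing by $\p(\xi_T\neq\emptyset)$, and the last sentence of the theorem is Remark~\ref{rem_conditioning}.
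\end{proof}

\end{document}
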